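# Mirror Symmetry and Critical Temperatures in $d$-dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical coupling of the Ising ferromagnet is proved to satisfy $K_c\le\frac14\ln\big(1+\frac{4W}{q-2}\big)$, where $q$ is the coordination number and $W$ the Watson integral. The formula has no adjustable parameter. It holds for the bcc lattice, and for hypercubic, fcc and simply-laced root lattices at all $d\ge3$. A second closed formula is proved for the diamond lattice. The bounds lie within 5.5% of numerical estimates at $d=3$, and within 0.6% for hypercubes at $d=4$ to $7$. A loop correction gives $K_c\le0.2282$ for the simple cubic lattice. No computer assistance is used.

## 1 Introduction

The search for a formula giving critical temperatures from lattice geometry began with Weiss [1], whose theory yields $K_c=1/q$ for $K=J/k_BT$. Bethe's cluster [2] gives $\frac12\ln\frac q{q-2}$, which Fisher later proved to be a lower bound [3].

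In 1996 Galam combined closed loops of spins with a connectivity borrowed from percolation [4]. His formula covers many lattices and dimensions. However, it is uncontrolled, with errors of both signs reaching 23%. A fitted power law does better for hypercubes [5].

Rigorous upper bounds are harder to obtain. Fröhlich, Simon and Spencer proved $K_c\le W/q$ for hypercubes [6, 7]. Very recently Qiu sharpened their infrared bound on $\mathbb Z^3$ [8]. Qiu obtained $e^{4K_c}<1+W$ and, with computer assistance, $K_c<0.22940$. Other ferromagnets were left as work in progress.

These proofs rely on mirrors which bisect the bonds of a torus. On the fcc lattice the bisecting mirrors are diagonal, and do not split a cubic torus in two. On bcc and diamond lattices no mirror bisects a bond. We overcome both difficulties.

**Theorem.** *Consider the nearest neighbor (nn) Ising ferromagnet at $d\ge3$.*

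*(a) On $\mathbb Z^d$, on the root lattices $A_d$, $D_d$ (the fcc lattices), $E_6,E_7,E_8$, and on the three-dimensional bcc lattice,*
$$K_c\le K^*\equiv\frac14\ln\Big(1+\frac{4W}{q-2}\Big).\tag1$$

*(b) On the diamond lattice, with $W_f$ the Watson integral of the three-dimensional fcc lattice,*
$$\tanh 2K_c\le\frac14\Big(1+\sqrt{\tfrac83W_f-1}\Big).\tag2$$

*(c) On the simple cubic (sc) lattice, $K_c\le0.2282$.*

All ten lattices of [4] with $d\ge3$ are thus covered. For $\mathbb Z^3$, Eq. (1) and the constant in Eq. (6) below are due to Qiu. The main new cases are the non-hypercubic lattices.

Section 2 collects known facts. Lattices with bond mirrors are treated in Section 3. Section 4 derives exact inequalities on the Bethe cluster, which Section 5 applies to diamond and bcc lattices. Section 6 contains part (c) and the numerical comparison.

## 2 The setting

Spins $S_x=\pm1$ have weight $\exp(K\sum_{\rm nn}S_xS_y)$. Throughout, $0<K<K_c$, and $\langle\cdot\rangle$ is the infinite volume limit of free boundary states. Then $G(x)=\langle S_0S_x\rangle$ decays exponentially [9], so its Fourier transform $\hat G$ is smooth.

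Let $\int$ denote the average over the Brillouin zone. We write
$$\lambda(k)=\frac1q\sum_{a\sim0}e^{ik\cdot a},\qquad W=\int\frac1{1-\lambda},$$
$$t=\tanh K,\qquad u=\coth2K=\tfrac12(t+t^{-1}).$$
With $h_x=\sum_{y\sim x}S_y$, the Bethe cluster is described by
$$g=\frac{\langle S_0h_0\rangle}q,\qquad v=\frac{\langle h_0^2\rangle}{q^2},\qquad D=1-\langle\tanh^2Kh_0\rangle .$$
All bonds are equivalent on our lattices, so $g$ is the nn correlation. We also set $r(h)=\tanh Kh-h/q$.

We use four standard facts.

1. Products of spins have nonnegative means and covariances [10].
2. Every marginal law $p$ satisfies $p(S\vee S')p(S\wedge S')\ge p(S)p(S')$ [11].
3. Given all other spins, $S_x$ has mean $\tanh Kh_x$ [12].
4. Suppose a lattice mirror $x\mapsto\bar x$ cuts no bond, meaning that no bond has ends strictly on opposite sides. Given the spins in the mirror, the two sides are independent copies, which gives reflection positivity. Given also all $S_x+S_{\bar x}$, the nonzero variables $(S_x-S_{\bar x})/2$ on one side form a zero-field ferromagnet. In particular $G(x)\ge G(\bar x)$ when $0$ and $x$ are on the same side [13].

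## 3 Lattices with bond mirrors

Consider a Bravais lattice in which the plane bisecting any bond is a mirror, and cuts only bonds of the form $\{x,\bar x\}$.

Hypercubes have this property. So do the root lattices of the Theorem, whose bonds are the roots $\alpha$, with $\alpha\cdot\alpha=2$. Indeed the bisecting planes are the mirrors $x\cdot\alpha=n$, $n\in\mathbb Z$. A root $\beta$ crosses one strictly only if $|\alpha\cdot\beta|\ge2$, that is, if $\beta=\pm\alpha$.

### 3.1 Folding at one mirror

A flow assigns numbers $\theta_{xy}=-\theta_{yx}$ to finitely many bonds. Define
$$X(\theta)=\sum_{\rm bonds}\theta_{xy}(S_x-S_y),\qquad Q(\theta)=\langle|X(\theta)|^2\rangle,\qquad\|\theta\|^2=\sum_{\rm bonds}|\theta_{xy}|^2 .$$

Fix a mirror, and let $\|\theta\|_c^2$ be the part of $\|\theta\|^2$ carried by cut bonds. Let $\theta^\pm$ be the mirror-symmetric flow which equals $\theta$ on the closed $\pm$ side and vanishes on cut bonds. Then
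$$\tfrac12\big(\|\theta^+\|^2+\|\theta^-\|^2\big)=\|\theta\|^2-\|\theta\|_c^2 .\tag3$$
We show that
$$Q(\theta)\le\tfrac12\big[Q(\theta^+)+Q(\theta^-)\big]+\kappa\|\theta\|_c^2,\qquad\kappa=2(u-g).\tag4$$

It suffices to take $\theta$ real. Write $X(\theta^\pm)=A_\pm+\bar A_\pm$, where $A_\pm$ depend on the closed $+$ side and the bar denotes reflection. Then
$$X(\theta)=A_++\bar A_-+U,\qquad U=\sum_{e\ \rm cut}\theta_e(S_e-\bar S_e),$$
where $S_e$ is the spin at the $+$ end of $e$. Even and odd observables are orthogonal. With $N=(A_+-A_-)/2$, this gives
$$Q(\theta)-\tfrac12\big[Q(\theta^+)+Q(\theta^-)\big]=\langle U^2+4NU-4N\bar N\rangle .$$

Take a finite symmetric volume and condition on the spins in the mirror. The normalized weight has the form $w\bar w\prod_e(1+t_eS_e\bar S_e)$. Here $t_e=t$, but we allow any $t_e\in(0,1)$ for later use.

Put $a_e(S)=(1,\sqrt{t_e}\,S)\in\mathbb R^2$. For $F$ depending on the $+$ side, set
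$$\Psi(F)=\sum wF\bigotimes_ea_e(S_e),\qquad\Omega=\Psi(1),$$
the sum being over spins strictly on that side. Then $\langle N\bar N\rangle=|\Psi(N)|^2$.

Let $Y_e$ act on the factor $e$ by the skew matrix
$$Y_e=\frac{1-t_e}{\sqrt{t_e}}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
It satisfies $a_e(S)\cdot Y_ea_e(S')=(S-S')(1+t_eSS')$, so inserting $Y_e$ inserts $S_e-\bar S_e$. With $Y=\sum\theta_eY_e$ we get $\langle NU\rangle=\Psi(N)\cdot Y\Omega$. Treating the diagonal terms of $U^2$ separately, we also get
$$\langle U^2\rangle=-|Y\Omega|^2+\sum_e\theta_e^2\Big[\frac{(1-t_e)^2}{t_e}+\langle(S_e-\bar S_e)^2\rangle\Big].$$
Therefore
$$\langle U^2+4NU-4N\bar N\rangle=-|Y\Omega-2\Psi(N)|^2+\sum_e\theta_e^2\big\langle t_e+t_e^{-1}-2S_e\bar S_e\big\rangle.\tag5$$
Drop the square, average over the mirror spins and let the volume grow. Eq. (4) follows.

### 3.2 Using translational invariance

Let $E=q(1-\lambda)$, and let $M>0$ be the maximum of $E\hat G$, reached at $k_0$. The Cauchy–Schwarz inequality in Fourier space gives $Q(\theta)\le M\|\theta\|^2$ for every flow. Applying it to $\theta^\pm$, Eqs. (3) and (4) yield
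$$(M-\kappa)\|\theta\|_c^2\le M\|\theta\|^2-Q(\theta).$$

Choose $\theta_{xy}=\phi_x-\phi_y$ with $\phi_x=e^{-ik_0\cdot x}\psi(x/L)$. Here $\psi$ is smooth, compactly supported and equal to 1 near the origin. Since $E\hat G$ is smooth, $M-E(k)\hat G(k)\le C\,E(k-k_0)$. The right side is therefore
$$\int(M-E\hat G)\,E\,|\hat\phi|^2\le C'\sum_{\rm bonds}|\psi(x/L)-\psi(y/L)|^2=O(L^{d-2}).$$

As $E(k_0)>0$, some bond vector $\alpha$ has $e^{ik_0\cdot\alpha}\ne1$. Take the mirror bisecting $\{0,\alpha\}$. Its cut bonds repeat periodically along it, so $\|\theta\|_c^2\ge cL^{d-1}$ with $c>0$. Letting $L\to\infty$ forces $M\le\kappa$, that is,
$$q(1-\lambda)\hat G\le\kappa=2(u-g).\tag6$$

### 3.3 The self-consistent inequality

Averaging Eq. (6) gives $q(1-g)\le\kappa$. Hence $\kappa\le2(u-1)+2\kappa/q$. From $G(0)=1$ we then get
$$1\le\frac{\kappa W}q\le\frac{2(u-1)W}{q-2}.$$
Since $u-1=2/(e^{4K}-1)$, every $K<K_c$ satisfies $K\le K^*$. This proves part (a), except for the bcc lattice.

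## 4 Exact inequalities on the Bethe cluster

This Section concerns the diamond, sc and bcc lattices, with $q=4,6,8$.

### 4.1 Two replicas

Two independent copies $S,S'$ form a four-state clock model [14], with $z_x=\frac12[S_x+S_x'+i(S_x-S_x')]$. On a bond put $\tau=S_xS_y$ and $\zeta=z_x/z_y$. Then
$$(1+t\tau)(1+t\tau')=1+t\zeta+t\zeta^{-1}+t^2\zeta^2 .$$
Expand the product over bonds and sum over $z$. This gives a probability law on bond labels $0,\pm1,2$, in which the labels leaving each site add to zero modulo 4.

On the bond from $0$ to $a$, let $s_a$ be the label if it is $\pm1$, and zero otherwise. Let $n_2$ count the labels 2 at the origin. If $n_2=1$, then $\sum s_a\equiv2$ modulo 4. In all cases, therefore,
$$\Big(\sum_as_a\Big)^2\ge4\big[n_2-n_2(n_2-1)\big].\tag7$$

Label averages are spin averages of the chosen terms divided by the full bond weight. With $\gamma=t/(1-t^2)$, the rules on distinct bonds are
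$$s_a\to i\gamma(S_0S_a'-S_0'S_a),\qquad{\bf1}[\text{label }2]\to\gamma^2(\tau-t)(\tau'-t),$$
$$s_a^2\to\frac{t(\tau+\tau')}{(1+t\tau)(1+t\tau')}.$$
In the infinite volume limit they give, for $b\ne a$,
$$\mathbb E s_a^2=2\gamma^2(g-t)(t^{-1}-g),\qquad\mathbb Es_as_b=-2\gamma^2(\langle S_aS_b\rangle-g^2),$$
$$\mathbb En_2=q\gamma^2(g-t)^2,\qquad\mathbb En_2(n_2-1)=q\gamma^4\sum_{b\ne a}y_b^2 .$$
Here $a$ is fixed and $y_b=\langle S_aS_b\rangle-2tg+t^2$. Fact 1 gives $y_b\ge(g-t)^2$.

It follows that $\mathbb E(\sum s_a)^2=2q\gamma^2\Delta$, where $\Delta=2ug+(q-2)g^2-qv$. With Eq. (7),
$$\Delta\ge0,\qquad\Delta\ge2(g-t)^2-2\gamma^2\sum_{b\ne a}y_b^2 .\tag8$$

### 4.2 Four replicas

Assume $r(q-2)\ge0$, so that $r\ge0$ on $[0,q-2]$ by concavity. For the bcc lattice assume also $r(4)\ge r(2)$. We prove that
$$v\ge g.\tag9$$

For a set $A$ of neighbors of the origin, consider the event that spins in $A$ are $-1$ and the other neighbors are $+1$. Let $p(A)$ be its probability, $m_x(A)$ the conditional mean of $S_x$, and $m(A)=\sum_xm_x(A)$.

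This sum converges absolutely. Indeed $m_x(A)$ is a fixed linear combination of terms $\langle\Pi S_x\rangle$, with $\Pi$ a product of an odd number of neighbor spins. Fact 1 bounds each term by $G(x)/\langle\Pi S_0\rangle$.

For disjoint $A,A'$ one has
$$m_x(A)+m_x(A')\ge m_x(\emptyset)+m_x(A\cup A').\tag{10}$$
This follows from the method of Ellis and Monroe [15]. In a finite volume, take four replicas with a positive field on the neighbors. Reverse the field on $\emptyset,A,A',A\cup A'$ respectively. At each site make the orthogonal change of variables
$$\xi_1=\tfrac12(S^1+S^2+S^3+S^4),\qquad\xi_2=\tfrac12(S^1-S^2+S^3-S^4),$$
$$\xi_3=\tfrac12(S^1+S^2-S^3-S^4),\qquad\xi_4=\tfrac12(-S^1+S^2+S^3-S^4).$$
All couplings and fields are nonnegative in these variables.

The sixteen values of $\xi$ are the eight vectors with a single entry $\pm2$, and the eight sign vectors with product $+1$. All their joint moments are nonnegative. Expanding the Boltzmann factor thus gives $\langle\xi_{4,x}\rangle\ge0$. Sending the field and then the volume to infinity proves Eq. (10).

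Put $\delta(A)=m(A)-(1-2|A|/q)\,m(\emptyset)$. By Eq. (10) $\delta$ is subadditive, and it vanishes on the full set. Hence
$$\sum_j\delta(A_j)\ge0\quad\text{for every partition }\{A_j\}\text{ of the neighbors}.\tag{11}$$

Fact 3 gives $\sum_x\langle r(h_0)S_x\rangle=-D$. Conditioning on the neighbors and using spin reversal, this reads
$$-D=m(\emptyset)(g-v)+2\sum_{0<|A|<q/2}p(A)\,r(q-2|A|)\,\delta(A).\tag{12}$$
As $m(\emptyset)>0$, Eq. (9) follows once the last sum is shown to be nonnegative.

On all three lattices, the neighbors can be partitioned into symmetric copies of any single site. On sc and bcc lattices the same holds for any pair. Eq. (11) gives $\delta\ge0$ for these sets, which settles the diamond and sc cases.

### 4.3 Triples on the bcc lattice

Label the eight neighbors by $\{0,1\}^3$. There are three types of pairs: 12 edges E, 12 face diagonals F and 4 body diagonals B. There are three types of triples: 24 lying in a face (I), 24 containing a body diagonal (II) and 8 equilateral ones (III).

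The complement of any pair splits into two triples of type I, and also into two of type II. The complement of an edge splits into two of type III. With $\delta_*=\min(\delta_{\rm E},\delta_{\rm F},\delta_{\rm B})\ge0$, Eq. (11) gives
$$\delta_{\rm I},\ \delta_{\rm II}\ge-\delta_*/2,\qquad\delta_{\rm III}\ge-\delta_{\rm E}/2 .$$

We next compare probabilities. Moving one vertex of a type I triple to the opposite face produces type II (an end vertex) or type III (the middle one). Apply Fact 4 to the mirror between these faces. The move reverses one of three aligned difference variables. An aligned pattern is the most probable one by Fact 1, so $p_{\rm I}\ge p_{\rm II},p_{\rm III}$.

Fact 2 and spin reversal give $p(A\setminus A')\,p(A'\setminus A)\ge p(A)p(A')$. We apply this to triples $A,A'$ meeting only at $000$.

| $A\setminus A'$ | $A'\setminus A$ | Result |
|---|---|---|
| 100, 110 | 010, 011 | $p_{\rm E}\ge p_{\rm I}$ |
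| 100, 011 | 010, 101 | $p_{\rm B}\ge p_{\rm II}$ |
| 100, 010 | 001, 111 | $p_{\rm F}^2\ge p_{\rm I}p_{\rm II}$ |
| 100, 010 | 110, 101 | $p_{\rm F}^2\ge p_{\rm I}p_{\rm III}$ |

In particular $p_{\rm F}\ge p_{\rm II},p_{\rm III}$ and $p_{\rm E}\ge p_{\rm III}$. Since $r(4)\ge r(2)\ge0$, pairs and triples contribute to the sum in Eq. (12) at least $r(2)$ times
$$(12p_{\rm E}-4p_{\rm III})\delta_{\rm E}+12p_{\rm F}\delta_{\rm F}+4p_{\rm B}\delta_{\rm B}-12(p_{\rm I}+p_{\rm II})\delta_* .$$
This is at least
$$\big[12(p_{\rm E}-p_{\rm I})+(12p_{\rm F}-8p_{\rm II}-4p_{\rm III})+4(p_{\rm B}-p_{\rm II})\big]\delta_*\ge0 ,$$
which completes the proof of Eq. (9).

### 4.4 The loop correction

Eq. (9) and $\Delta\ge0$ give
$$g\ge1-\frac{2(u-1)}{q-2}.\tag{13}$$

The second inequality in Eq. (8) gives more. By Fact 4, the largest $y_b$ occurs at least $n$ times, with $n=4$ for sc and $n=3$ for bcc. Thus $\sum y_b^2\le y^2/n$, where
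$$y=\sum_{b\ne a}y_b=y_0(g)+q(v-g),\qquad y_0(g)=qg-1-(q-1)(2tg-t^2).$$
Define the convex quadratic polynomial
$$P(g)=g\,[2u-q+(q-2)g]-2(g-t)^2+\frac{2\gamma^2}n\,y_0(g)^2 .$$
Since $y^2-y_0^2\le2y(y-y_0)$, Eq. (8) yields
$$P(g)\ge q(v-g)(1-4\gamma^2y/n).$$

We shall use $K=0.2282$ for sc and $K=K^*$ for bcc. In both cases $y\le(q-1)(1+t^2)$ implies $4\gamma^2y/n<0.3$. Hence
$$P(g)\ge0.7\,q\,(v-g)\ge0.\tag{14}$$

## 5 Lattices without bond mirrors

### 5.1 The diamond lattice

The diamond lattice consists of an fcc sublattice $\mathcal A$, generated by $(\pm2,\pm2,0)$ and permutations, and of $\mathcal B=\mathcal A+(1,1,1)$. We apply Section 3 to flows on the fcc bonds of $\mathcal A$.

The bisecting planes are $x_i\pm x_j=2l$, $l\in\mathbb Z$. They are mirrors of the diamond lattice. They cut no diamond bond, since $x_i\pm x_j$ is even at every site and changes by at most 2 along a bond.

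Each cut fcc bond $e$ has one common $\mathcal B$ neighbor. It lies in the mirror, as do its two other neighbors $a,b$. Condition on the $\mathcal A$ spins in the mirror and sum over the $\mathcal B$ spins in it. The bond $e$ then carries the factor $\cosh K(S_a+S_b+S_e+\bar S_e)$.

Up to one-spin factors, this is a ferromagnetic bond $t_e=\tanh K_e$ with
$$e^{4K_e}=1+\frac{\sinh^22K}{\cosh^2K(S_a+S_b)},\qquad t_e+t_e^{-1}=4u^2+2S_aS_b .$$
Because $\langle S_aS_b\rangle=\langle S_e\bar S_e\rangle$, Eq. (5) gives Eq. (4) with $\kappa=4u^2$. Section 3.2 applies unchanged. With $\lambda_f$ the fcc structure function,
$$12(1-\lambda_f)\,\hat G_{\mathcal A}\le4u^2 .$$

The four neighbors of a $\mathcal B$ site form a tetrahedron of $\mathcal A$, whose squared form factor is $(1+3\lambda_f)/4\ge0$. Therefore
$$v=\int\frac{1+3\lambda_f}4\,\hat G_{\mathcal A}\le\frac{u^2}3\Big(W_f-\frac34\Big).$$
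If $\tanh2K\ge\frac12$, Eqs. (9) and (13) give $v\ge2-u$. Solving the resulting quadratic inequality proves Eq. (2), whose right side exceeds $\frac12$.

### 5.2 The bcc lattice

Sites are integer vectors whose coordinates have equal parity. Then $\lambda=c_1c_2c_3$, with $c_i=\cos k_i$.

#### 5.2.1 Convexity from site mirrors

The mirrors $x_i=l$ and $(x_i\pm x_j)/2=l$, $l\in\mathbb Z$, cut no bond. Fix one parallel family and a momentum along its planes. Let $G_l=G_{-l}$ be the partial Fourier transform of $G$ on layer $l$.

Reflection positivity makes the matrix $(G_{l+l'})_{l,l'\ge0}$ positive semidefinite. Hamburger's theorem and exponential decay give $G_l=\int\rho^{|l|}d\mu(\rho)$, with $\mu\ge0$ supported inside $(-1,1)$. We obtain the usual spectral representation [16],
$$\hat G=\int\frac{1-\rho^2}{1+\rho^2-2\rho\cos\alpha}\,d\mu(\rho),$$
where $\alpha$ is $k_i$ or $k_i\pm k_j$.

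In each case $\lambda$ is affine in $\cos\alpha$. The square of an affine function divided by a positive affine function is convex. Hence $H=(1-\lambda)^2\hat G$ is convex in $\cos\alpha$.

Put $k'=k+(\pi,0,0)$ and
$$\Phi(k)=\tfrac12\big[H(k)+H(k')\big]-D .$$
Given the odd spins, the variables $S_x-h_x/8$ at even sites are independent, with means $r(h_x)$. So $\Phi$ is the Fourier transform of $\langle r(h_0)r(h_x)\rangle$ on the even sublattice. In particular
$$\Phi\ge0,\qquad\int\Phi=\varepsilon\equiv\langle r(h_0)^2\rangle,\qquad D+\varepsilon=1-2g+v .$$

The function $\Phi$ inherits the convexity of $H$. It has cubic symmetry and is even in each $c_i$, so it is nondecreasing in $c_i\in[0,1]$. Write $\Phi_X=\Phi(\frac\pi2,0,0)$.

On the cube $c\in[0,1]^3$, the function $H-(D+\Phi_X)(1-\lambda)$ is convex in each variable. It vanishes at $(1,1,1)$. At every other vertex $\lambda=0$ and $H(k)=H(k')$, so it equals $\Phi-\Phi_X\le0$. Therefore
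$$(1-\lambda)\hat G\le D+\Phi_X\qquad\text{for }k\in[0,\tfrac\pi2]^3.\tag{15}$$

#### 5.2.2 Bounding the constant

Fix $s\in[0,\frac\pi2)$. Along the line $k_1+k_3=\frac\pi2$, $k_2=0$, the function $\Phi$ is even and convex in $\cos(k_1-k_3)$. Thus $\Phi(\frac\pi2-s,0,s)\ge\Phi_X$.

Let $R=\min\{\frac\pi2,\sqrt3(\frac\pi2-s)\}$. At $k_3=s$, average $\Phi$ over the square $|k_1\pm k_2|\le R$. By Jensen's inequality, used twice, this average is at least $\Phi(\alpha_0,0,s)$, where $\cos\alpha_0=\sin R/R$.

Taylor's formula gives $\sin R/R\ge\cos(R/\sqrt3)$ on $(0,\frac\pi2]$. Hence $\alpha_0\le\frac\pi2-s$, and the average is at least $\Phi_X$.

The square fills a fraction $2R^2/\pi^2$ of $[-\frac\pi2,\frac\pi2]^2$. Using $\Phi\ge0$ elsewhere and averaging over $s$,
$$\varepsilon\ge\Phi_X\int_0^1\min\Big(\frac12,\frac{3x^2}2\Big)dx=\Big(\frac12-\frac1{3\sqrt3}\Big)\Phi_X .$$
Consequently $\Phi_X-\varepsilon\le2.252\,\varepsilon$.

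#### 5.2.3 The sum rule

For $k\in[0,\frac\pi2]^3$, Eq. (15) gives
$$\frac{\hat G(k)+\hat G(k')}2=\frac{D+\Phi+2\lambda\hat G(k)}{(1+\lambda)^2}\le\frac{D+\Phi_X}{1-\lambda^2}-\frac{\Phi_X-\Phi}{(1+\lambda)^2}.$$
Average over this cube. The left side gives $G(0)=1$, and $(1-\lambda^2)^{-1}$ gives $W$.

Both $\Phi_X-\Phi$ and $(1+\lambda)^{-2}$ are nonincreasing in each $c_i$. They are thus positively correlated under the product measure [11]. The mean $I$ of $(1+\lambda)^{-2}$ satisfies $(1+8/\pi^3)^{-2}\le I\le1$, by Jensen's inequality. We obtain
$$1\le(1-2g+v)\,W+2.252\,(W-I)\,\varepsilon.\tag{16}$$

Suppose now that $K^*<K_c$, and take $K=K^*$. With $W=1.393204$ [17], we have $u=1+3/W$ and $t=0.162764$. The values of $r$ at $h=2,4,6,8$ are
$$0.06713,\qquad0.07630,\qquad0.00537,\qquad-0.13477 .$$
The assumptions of Section 4.2 therefore hold.

These values also give $r(h)^2\le0.0036+0.0146\,(h/8)^2$, so $\varepsilon\le0.0036+0.0146\,v$. Since $1-I/W\le0.5465$, Eq. (16) implies
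$$2g\le0.2867+1.018\,v .\tag{17}$$

Eq. (13) gives $g\ge g_0=1-1/W=0.28223$. Direct substitution shows
$$P(g_0)<-0.016,\qquad P(0.292)<-0.002,\qquad P(1)<3.4 .$$
By convexity $P<0$ on $[g_0,0.292]$, which Eq. (14) excludes.

For $g\ge0.292$, Eq. (17) gives $v-g\ge0.96\,(g-0.292)$. Eq. (14) then requires $P(g)\ge5.3\,(g-0.292)$. This fails at $g=0.292$ and at $g=1$, hence between them by convexity.

No value of $g$ remains. Thus $K_c\le K^*$, and part (a) is proved.

## 6 Results

### 6.1 $d=3$

We first prove part (c). Suppose $K=0.2282<K_c$ on the sc lattice. Then $t=0.224320$, $u=2.341122$ and $r(4)>0$. Eqs. (9) and (6) give
$$g\le v=\int\lambda^2\hat G\le\frac{u-g}3\,(W-1).$$
With $W=1.516386$ this yields $g\le0.3438$, while Eq. (13) yields $g\ge0.3294$. However,
$$P(0.3294)<-0.015,\qquad P(0.3438)<-0.0005 .$$
By convexity $P(g)<0$, contradicting Eq. (14). The Theorem is proved.

The bounds for diamond, sc, bcc and fcc lattices are $0.3894$, $0.2282$, $0.16423$ and $0.10760$. They exceed the numerical estimates by 5.3%, 3.0%, 4.3% and 5.4% (see Table I). The corresponding errors in [4] are 23%, 9.2%, 0.4% and 7.3%. Only for bcc is Galam's estimate numerically closer.

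### 6.2 $d>3$

For hypercubes the excess is 0.6% at $d=4$, and below 0.2% at $d=5,6,7$. The errors in [4] are between 5% and 8%.

For fcc lattices, Eq. (1) and Fisher's lower bound give
$$0.04350\le K_c\le0.04581\quad(d=4),\qquad0.02564\le K_c\le0.02619\quad(d=5).$$
These intervals exclude the predictions $0.0749$ and $0.0298$ of [4].

### 6.3 $d\to\infty$

For hypercubes $W=1+q^{-1}+3q^{-2}+12q^{-3}+O(q^{-4})$, so
$$K^*=\frac1q+\frac1{q^2}+\frac7{3q^3}+\frac8{q^4}+O(q^{-5}).$$
These four terms coincide with the expansion of Fisher and Gaunt [20]. The bound $W/q$ reproduces two of them, and the formula of [4] reproduces one.

## 7 Conclusion

A single formula in $q$ and $W$ bounds the critical coupling on every Bravais lattice with $d\ge3$ tabulated in [4], and on the simply-laced root lattices. It is strictly below $W/q$ in every case of Table I. Inserting the tree value $W=(q-1)/(q-2)$ returns Bethe's result exactly.

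Our results are upper bounds only. We have not proved Eq. (1) for the diamond lattice, where it would give $0.3808$, nor for arbitrary transitive graphs.

## References

1. P. Weiss, J. Phys. Théor. Appl. **6**, 661 (1907).
2. H. A. Bethe, Proc. Roy. Soc. London A **150**, 552 (1935).
3. M. E. Fisher, Phys. Rev. **162**, 480 (1967).
4. S. Galam, *Self-consistency and symmetry in $d$-dimensions*, Phys. Rev. B **54**, 15991 (1996).
5. S. Galam and A. Mauger, arXiv:cond-mat/9609235.
6. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
7. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); J. Stat. Phys. **22**, 297 (1980).
8. Z. Qiu, *Upper and lower bounds for the critical point of the three-dimensional Ising model*, arXiv:2611.31872.
9. M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987); H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).
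10. R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, ibid. **9**, 466 (1968).
11. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).
12. H. B. Callen, Phys. Lett. **4**, 161 (1963).
13. A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).
14. M. Suzuki, Prog. Theor. Phys. **37**, 770 (1967).
15. R. S. Ellis and J. L. Monroe, Commun. Math. Phys. **41**, 33 (1975).
16. A. D. Sokal, Ann. Inst. H. Poincaré A **37**, 317 (1982).
17. G. N. Watson, Quart. J. Math. **10**, 266 (1939).
18. S. R. Finch, *Mathematical Constants*, Cambridge University Press (2003), Sec. 5.9.
19. C. Koutschan, J. Phys. A **46**, 125005 (2013).
20. M. E. Fisher and D. S. Gaunt, Phys. Rev. **133**, A224 (1964).

**Table I.** Upper bounds from this work, rounded upward. Numerical estimates $K_c^e$ and Galam's values $K_c^G$ are as tabulated in [4]. Watson integrals are from [17–19], with $W=\frac43W_f$ for diamond. The value $W/q$ is the bound of [6] for hypercubes, and is listed elsewhere for comparison.

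| $d$ | Lattice | $q$ | $W$ | $K_c^e$ | This work | $K_c^G$ | $W/q$ |
|---|---|---|---|---|---|---|---|
| 3 | diamond | 4 | 1.792882 | 0.3698 | **0.38940** | 0.2857 | 0.44822 |
| 3 | sc | 6 | 1.516386 | 0.2216 | **0.22820** | 0.2012 | 0.25273 |
| 3 | bcc | 8 | 1.393204 | 0.1574 | **0.16423** | 0.1568 | 0.17415 |
| 3 | fcc | 12 | 1.344661 | 0.1021 | **0.10760** | 0.1096 | 0.11206 |
| 4 | sc | 8 | 1.239467 | 0.1497 | **0.15058** | 0.1380 | 0.15493 |
| 4 | fcc | 24 | 1.105844 | | **0.04581** | 0.0749 | 0.04608 |
| 5 | sc | 10 | 1.156308 | 0.1139 | **0.11407** | 0.1064 | 0.11563 |
| 5 | fcc | 40 | 1.048852 | | **0.02619** | 0.0298 | 0.02622 |
| 6 | sc | 12 | 1.116963 | 0.0923 | **0.09234** | 0.0869 | 0.09308 |
| 7 | sc | 14 | 1.093906 | 0.0777 | **0.07773** | 0.0737 | 0.07814 |
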